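\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkM}{\mathfrak{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rma}{\mathrm{a}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\setlength{\baselineskip}{15pt}
\title[Almost Gorenstein Rees algebras]{Almost Gorenstein Rees algebras without joint reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goto, Matsuoka, Taniguchi, and Yoshida showed that integrally closed $\m$-primary ideals of a two-dimensional regular local ring $(R,\m)$ with $R/\m$ infinite have almost Gorenstein graded Rees algebras. We give a short proof in which an elementary count of lengths replaces Verma's theorem on joint reductions.
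\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the following result of S. Goto, N. Matsuoka, N. Taniguchi, and K.-i. Yoshida.

\begin{thm}[\cite{GMTY1}]\label{main}
Suppose that $(R,\m)$ is a regular local ring of dimension two and that $R/\m$ is infinite. If $I$ is an integrally closed $\m$-primary ideal, then its Rees algebra $\calR=\bigoplus_{n\ge 0}I^n$ is an almost Gorenstein graded ring.
\end{thm}

We first recall what the conclusion means. Almost Gorenstein rings were introduced by V. Barucci and R. Fr\"oberg \cite{BF} among analytically unramified local rings of dimension one. The hypothesis on ramification was removed in \cite{GMP}, and the definition in arbitrary dimension is due to Goto, R. Takahashi, and Taniguchi. Its graded form reads as follows.

\begin{defn}[\cite{GTT}]\label{def}
Let $S=\bigoplus_{n\ge0}S_n$ be a Cohen-Macaulay graded ring with $S_0$ local, having a graded canonical module $\K_S$. Write $\fkM$ for its graded maximal ideal and $\rma(S)=-\min\{n\mid[\K_S]_n\ne0\}$ for its $\rma$-invariant. One calls $S$ an {\it almost Gorenstein graded ring} if there is an exact sequence of graded $S$-modules
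$$0\to S\to \K_S(-\rma(S))\to C\to 0$$
in which the minimal number of generators $\mu_S(C)$ equals the multiplicity $\e^0_\fkM(C)$. The case $C=0$ is allowed.
\end{defn}

In the situation of Theorem \ref{main} one has $\K_\calR(1)\cong J\calR$ for an ideal $J$ of $R$. So the problem is to find $0\ne h\in J$ for which $C=J\calR/h\calR$ satisfies $\mu_\calR(C)=\e^0_\fkM(C)$. The proof in \cite{GMTY1} does this by producing $f\in\m$, $g\in I$, and $h\in J$ with
$$\m J=fJ+\m h\quad\text{and}\quad IJ=gJ+Ih.$$
The first equality has an elementary proof (see \cite[Lemma 2.3, Proposition 2.4]{GMTY2}). The difficulty lies in the second, which comes from J. Verma's theorem \cite{V} that two integrally closed $\m$-primary ideals of $R$ have joint reduction number zero. The extension of Theorem \ref{main} to $p_g$-ideals in \cite{GMTY3} follows the same route. For recent proofs of Verma's theorem, in the generality of modules, see \cite{KKV}.

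Our proof needs neither the second equality nor the element $g$. We observe that for a general $h$ the normality of $\calR$ makes every homogeneous component of $C$ an ideal of the one-dimensional ring $R/(h)$. These ideals, and their products with the powers of $\m$, all have the same number $d$ of generators. Hence $\fkM^kC/\fkM^{k+1}C$ has length $(k+1)d$ for every $k\ge0$, and both $\mu_\calR(C)$ and $\e^0_\fkM(C)$ equal $d$. From the theory of integrally closed ideals we use only the classical Theorem \ref{classical} below, every part of which is also used in \cite{GMTY1}.

Several ingredients are borrowed. The description of $\K_\calR$ as a conductor and the use of its divisoriality come from \cite[Proposition 2.1, Corollary 2.2]{GMTY1}. The proof of Lemma \ref{key} (2) adapts that of \cite[Lemma 2.3]{GMTY2}. Choosing elements of least value for finitely many valuations is a standard device in the theory of Rees valuations (see \cite[Chapter 10]{SH}). For homogeneous algebras over a field, Hilbert series have been used to test the almost Gorenstein property, for instance in \cite{Hi}. What we add is Lemma \ref{key} (1) and the count based on it.

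Section 2 contains the whole proof, followed by an example. Throughout, $\ell$ denotes length and $\mu$ the minimal number of generators.

\section{Proof of Theorem 1.1}

Let $R$ and $I$ be as in Theorem \ref{main}. We regard $\calR=R[It]$ as a subring of the polynomial ring $R[t]$ and put $\fkM=\m\calR+\calR_+$. Our starting point is the following.

\begin{thm}\label{classical}
The ideal $I$ has these properties.
\begin{enumerate}[$(1)$]
\item {\rm (Lipman--Teissier \cite{LT})} $I^2=QI$ for some parameter ideal $Q=(a,b)\subseteq I$.
\item {\rm (Zariski \cite[Appendix 5]{ZS})} $\calR$ is a normal domain.
\item {\rm (\cite{GS}, \cite[Theorem 3.2]{HS})} $\calR$ is Cohen-Macaulay.
\end{enumerate}
\end{thm}

Fix such an ideal $Q$ and set $J=Q:I$. The next formula is known (\cite[Theorem 2.7 (a)]{U}, \cite[Proposition 2.1]{GMTY1}); we prove it to keep the argument complete.

\begin{prop}\label{canonical}
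There is an isomorphism $\K_\calR(1)\cong J\calR$ of graded $\calR$-modules. In particular $\rma(\calR)=-1$.
\end{prop}

\begin{proof}
The ring $T=R[Qt]\cong R[X,Y]/(bX-aY)$ satisfies $\K_T(1)\cong T$ and $T/QT=(R/Q)[X,Y]$. We have $T_+=tQT$, and $I^2=QI$ gives $\calR_+=tIT$. Thus $\calR$ is a finite birational extension of $T$, and
$$\calR/T\cong IT/QT=(I/Q)[X,Y]$$
as $T$-modules. Taking annihilators, we find that the conductor $T:\calR$ is $JT$. Being an ideal of $\calR$, it equals $J\calR$. Therefore $\K_\calR(1)\cong\Hom_T(\calR,\K_T(1))\cong T:\calR=J\calR$.
\end{proof}

If $J=R$, then Definition \ref{def} is satisfied with $C=0$. From now on we assume $J\ne R$, so that $J$ is $\m$-primary.

\begin{lem}\label{key}
There is a system of parameters $x,h$ of $R$ with $h\in J$ such that
\begin{enumerate}[$(1)$]
\item $J\calR\cap hR[t]=h\calR$, and
\item $\m J\subseteq xJ+(h)$.
\end{enumerate}
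\end{lem}

\begin{proof}
Let $V_1,\dots,V_s$ be the localizations of $\calR$ at the finitely many height one primes containing $\m$. They are discrete valuation rings, since $\calR$ is normal. Any other height one prime $P$ contains neither $I$ nor $J$, so $J\calR_P=\calR_P\supseteq R[t]$. The ideals $\calR$ and $J\calR$ are maximal Cohen-Macaulay modules over the normal domain $\calR$, so each is the intersection of its localizations at the height one primes. Hence
\begin{equation}\tag{$*$}
\calR=R[t]\cap\bigcap_{i=1}^sV_i\qquad\text{and}\qquad J\calR=R[t]\cap\bigcap_{i=1}^sJV_i.
\end{equation}

Suppose that $R\to (V,\n)$ is a local homomorphism to a discrete valuation ring and that $\fka$ is an ideal of $R$ with $\fka V\neq0$. An element of $\fka$ generates $\fka V$ exactly when its class is outside the kernel of the nonzero linear map $\fka/\m\fka\to\fka V/\n\fka V$. As $R/\m$ is infinite, finitely many proper subspaces can be avoided at once. So we may choose $x\in\m\setminus\m^2$ with $xV_i=\m V_i$ for all $i$. Since $R/(x)$ is a discrete valuation ring too, we may then choose $h\in J$ with
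$$hV_i=JV_i\ \text{ for all } i\qquad\text{and}\qquad J\subseteq(x,h).$$
The last inclusion shows that $x,h$ is a system of parameters.

(1) Let $F\in R[t]$ with $hF\in J\calR$. Then $hF\in JV_i=hV_i$, so $F\in V_i$ for all $i$. By $(*)$ we get $F\in\calR$. The reverse inclusion is clear.

(2) Let $w\in\m J$. Since $J\subseteq(x,h)$, we can write $w=xz+ch$ with $z,c\in\m$. Then $xz\in\m J\subseteq xJV_i$, so $z\in JV_i$ for all $i$. By $(*)$ we get $z\in J\calR\cap R=J$.
\end{proof}

It remains to count.

\begin{proof}[Proof of Theorem \ref{main}]
Take $x,h$ as in Lemma \ref{key}. By Proposition \ref{canonical}, multiplication by $h$ gives an exact sequence of graded $\calR$-modules
$$0\to\calR\to\K_\calR(1)\to C\to0,\qquad C=J\calR/h\calR.$$
Put $A=R/(h)$ and $d=\ell(A/xA)>0$, and note that $x$ is a non-zerodivisor on $A$. Lemma \ref{key} (1) says that $C_n\cong I^nJA$ for all $n\ge0$. So for $j,n\ge0$ the $R$-module $\m^jC_n$ is isomorphic to the ideal $N=\m^jI^nJA$, which has finite colength in $A$. Lemma \ref{key} (2) gives $\m JA=xJA$, whence $\m N=xN$. Since $A/N\cong xA/xN$, we obtain
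$$\mu_R(\m^jC_n)=\ell(N/xN)=\ell(A/xN)-\ell(xA/xN)=d.$$

Because $C=\calR C_0$ and $\calR=R[\calR_1]$, the component of degree $n$ of $\fkM^kC$ is $\m^{k-n}C_n$ for $0\le n\le k$, and is $C_n$ for $n\ge k$. Consequently
$$\ell(\fkM^kC/\fkM^{k+1}C)=\sum_{n=0}^k\mu_R(\m^{k-n}C_n)=(k+1)d\qquad\text{for all }k\ge0.$$
The case $k=0$ gives $\mu_\calR(C)=d$. Summing gives $\ell(C/\fkM^{k+1}C)=d\binom{k+2}{2}$, so $\e^0_\fkM(C)=d$ as well. This is the equality required in Definition \ref{def}.
\end{proof}

The following example illustrates the count and shows why $h$ has to be chosen with regard to the rings $V_i$.

\begin{ex}
Write $\m=(u,v)$ and let $I=(u^2,uv^2,v^3)$, the integral closure of $Q=(u^2,v^3)$. Then $J=\m$. Here $s=1$, and $V_1$ induces on $R$ the monomial valuation in which $u$ and $v$ have values $3$ and $2$. We may therefore take $x=u+v$ and $h=v$. The ring $A=R/(v)$ is a discrete valuation ring, $C_n\cong u^{2n+1}A$, and $\mu_\calR(C)=\e^0_\fkM(C)=1$.

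The pair $x=v$, $h=u$ also satisfies $J\subseteq(x,h)$ and assertion (2) of Lemma \ref{key}. But assertion (1) fails for it, since $u\cdot uv\in IJ$ while $uv\notin I$. For this pair $C_0$ is cyclic, whereas $C_1=IJ/uI$ needs the two generators $u^2v$ and $v^4$.
\end{ex}

\end{document}
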